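\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{propC}{Proposition C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Fnew}{\mathcal F_N(k)^{\rm new}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Average Values of Modular $L$-series Via a Single Period Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{\bf Introduction}

Let $k>2$ be an even integer and $N$ a prime. Write $S_k(N)$ for the space of cusp forms of weight $k$ on $\Gamma_0(N)$, with the scalar product $\langle f_1,f_2\rangle=\int_{\Gamma_0(N)\backslash\HH}f_1\overline{f_2}\,y^{k-2}dx\,dy$, and $\Fnew$ for the set of normalized newforms in it. Let $\chi$ be the primitive quadratic character of discriminant $D<0$, and assume throughout that $\chi(-N)=1$. To a cusp form $f(z)=\sum_{l\ge1}a_l(f)\,l^{(k-1)/2}e^{2\pi ilz}$ we attach the entire functions given for large $\Re s$ by
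$$
L(s,f)=\sum_{l\ge1}a_l(f)\,l^{-s},\qquad L(s,f\otimes\chi)=\sum_{l\ge1}\chi(l)a_l(f)\,l^{-s}.
$$
For $\varphi\in\Fnew$, put
$$
w(\varphi)=\frac{L(\frac12,\varphi)\,L(\frac12,\varphi\otimes\chi)}{\langle\varphi,\varphi\rangle}.
$$

Let $p\nmid ND$ be a prime. By Deligne's theorem (\cite{De}), $a_p(\varphi)$ lies in $[-2,2]$. On this interval consider the probability measure
$$
d\mu_p(x)=\frac{p-\chi(p)}{2\pi}\,
\frac{\sqrt{4-x^2}\;dx}{(p^{1/2}+p^{-1/2}-x)\,(p^{1/2}+p^{-1/2}-\chi(p)x)} .
$$
Ramakrishnan and Rogawski (\cite{RR}) discovered that $\mu_p$ governs the distribution of the $a_p(\varphi)$, counted with the weights $w(\varphi)$, as $N\to\infty$. We give a short classical proof of their theorem, in the following form.

\begin{thmA}
Suppose $N>|D|$, and put $c_k=(4\pi)^{k-1}/(k-2)!$.
\begin{enumerate}
\item[(a)] For every polynomial $\Phi$ with $|D|\,p^{\deg\Phi}<N$,
$$
\sum_{\varphi\in\Fnew}w(\varphi)\,\Phi(a_p(\varphi))\,=\,2c_kL(1,\chi)\int\Phi\,d\mu_p .
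$$
\item[(b)] For every subinterval $J$ of $[-2,2]$,
$$
\sum_{\substack{\varphi\in\Fnew\\ a_p(\varphi)\in J}}w(\varphi)\,=\,
2c_kL(1,\chi)\left(\mu_p(J)+O\Big(\frac{\log p}{\log(N/|D|)}\Big)\right),
$$
with an absolute implied constant. The error is zero for $J=[-2,2]$.
\end{enumerate}
\end{thmA}

\begin{corB}
Fix $k,\chi,p$ and an interval $J\subset[-2,2]$ of positive length. For every sufficiently large prime $N$ with $\chi(-N)=1$, some $\varphi\in\Fnew$ has $a_p(\varphi)\in J$ and $L(\frac12,\varphi)L(\frac12,\varphi\otimes\chi)\neq0$.
\end{corB}

Our statement departs in two places from Theorem A of \cite{RR} (we refer to the arXiv version), because that statement is not correct as printed.

The first is the constant. For $k=4$ the expression in \cite{RR} gives $80\pi$, whereas the true value is $32\pi^3$, or $8/\pi$ if the factor $2(2\pi)^{-k/2}\Gamma(k/2)$ is included in both central values. Our $c_k$ agrees with \cite{MR}.

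The second is the error term, which is asserted in \cite{RR} to be $O(N^{-k/2+\varepsilon})$ for every interval $J$. The estimates there concern a fixed Hecke operator at $p$, that is, a fixed polynomial $\Phi$. For these test functions, and for $J=[-2,2]$, part (a) gives that bound and more, since the error vanishes for large $N$. For general intervals we do not prove that bound, and it is false whatever constant is used:

\begin{propC}
Fix $k,\chi,p$ and a constant $C\neq0$. For almost every $t\in[-2,2]$, the difference
$$
\sum_{\substack{\varphi\in\Fnew\\ a_p(\varphi)\le t}}w(\varphi)\;-\;C\mu_p([-2,t])
$$
is not $o(1/N)$ as $N\to\infty$ through the primes with $\chi(-N)=1$.
\end{propC}

We do not know the true order of the error between $1/N$ and $1/\log N$. Knightly and Reno also state the theorem with a power saving only for polynomials; see \cite[Corollary 5.2 and Remark 5.3]{KR}.

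Averages of this kind go back to Duke (\cite{Du}), who treated weight $2$. The proof in \cite{RR} uses a regularized adelic relative trace formula, and requires local orbital integrals at every place, with a hypergeometric function at infinity; see \cite{ST} for a generalization. That the average is given by an exact formula for large $N$ was found by Michel and Ramakrishnan (\cite{MR}), for odd $D$. They deduce it from the Rankin--Selberg kernel computed by Gross, Zagier and Hatcher. Feigon and Whitehouse (\cite{FW}) obtained it in much greater generality from Waldspurger's formula and a relative trace formula on a quaternion algebra. Nelson (\cite{Ne}) derived analogues for twists by cusp forms from the kernel of Goldfeld and Zhang. So the identity in (a) is known, and our contribution is a proof that needs none of these tools.

We show directly that, for $m$ prime to $D$ with $m|D|<N$,
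\begin{equation}\label{avg}
\sum_{\varphi\in\Fnew}w(\varphi)\,a_m(\varphi)=2c_kL(1,\chi)\,\frac{r(m)}{\sqrt m},
\qquad r(m)=\sum_{v\mid m}\chi(v).
\end{equation}
Up to a constant, the left side is the integral over the imaginary axis of an explicit sum over integer matrices. The triangular matrices give the right side. The others cancel in pairs because $\chi$ is odd, so their integrals never have to be evaluated. Only textbook facts are used: Hecke operators and newforms (\cite[Chapter 4]{Mi}), Gauss sums, the divisor bound and Lipschitz's summation formula. To pass from polynomials to intervals we also quote Deligne's bound, the non-negativity of central values, and Selberg's trigonometric majorants.

The closest earlier work is that of Fukuhara and Yang. The kernel we use is Cohen's, and its periods were computed in level one by Kohnen and Zagier (\cite{KZ}). In level $N$, Fukuhara and Yang treat its Hecke translates without a twist in \cite{FY1}, and its twisted periods without Hecke operators in \cite{FY2}. Theorem 2 of \cite{FY2} contains the case $m=1$ of \eqref{avg}, with the sum taken over a basis of all of $S_k(N)$. Sorting the matrices by their vanishing entries, inverting the variable in the second triangular family, and pairing $u$ with $-u$ all appear there. To reach $\mu_p$ one needs the twist and the Hecke operators together. We observe that at the central point this costs nothing: all the triangular terms are copies of one function, and one substitution gives both the convergence and the cancellation of the rest. The removal of oldforms by a sign argument follows \cite{RR} and \cite{MR}. The use of Chebyshev polynomials is as in \cite{KR}, and that of Selberg's majorants as in \cite{MS}.

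\section{\bf The geometric side: A kernel and its singular terms}

\subsection{Periods}

Put $n=k/2\ge2$ and $q=|D|\ge3$. Matrices have integer entries and positive determinant, and are taken modulo $\pm1$. For $\gamma=\mat abcd$ write
$$
(f|\gamma)(z)=(\det\gamma)^n(cz+d)^{-k}f(\gamma z).
$$
For $m\ge1$ prime to $qN$, let $\Delta_m$ be the set of matrices of determinant $m$ with $N\mid c$. Thus $\Delta_1=\Gamma_0(N)/\{\pm1\}$. The Hecke operator
$$
T_mf=\sum_{\gamma\in\Delta_1\backslash\Delta_m}f|\gamma
$$
preserves the space of oldforms, and $T_m\varphi=\sqrt m\,a_m(\varphi)\varphi$ for $\varphi\in\Fnew$.

Let $\mathcal U$ be the set of integers $u$ prime to $q$ with $|u|<q/2$. It represents $(\Z/q\Z)^*$ and is stable under $u\mapsto-u$. Put $\sigma_u=\mat1u0q$ and $\iota=\mat0{-1}10$, and define
$$
P(f)=\int_0^{i\infty}f(z)\,z^{n}\,\frac{dz}z,\qquad
P_\chi(f)=\sum_{u\in\mathcal U}\chi(u)\,P(f|\sigma_u).
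$$
Since $\chi$ is real and primitive, $\sum_u\chi(u)e^{2\pi ilu/q}=\chi(l)g(\chi)$ for all $l$, where $g(\chi)\ne0$ is the Gauss sum. Hecke's integral representation therefore gives, for $f\in S_k(N)$,
\begin{equation}\label{mellin}
P(f)=\kappa\,L(\tfrac12,f),\qquad P_\chi(f)=\kappa\,g(\chi)L(\tfrac12,f\otimes\chi),
\end{equation}
where $\kappa=(n-1)!\,(i/2\pi)^n$.

\subsection{The kernel}

Set
$$
K_m(z)=\sum_{\gamma\in\Delta_m}z^{-n}|\gamma=\sum_{\gamma\in\Delta_m}\Big(\frac m{(az+b)(cz+d)}\Big)^n .
$$
The following estimate serves both here and in section 3.

\begin{lemma}\label{conv}
Let $M\ge1$. The sum of $|abcd|^{-n/2}$ over all matrices with $ad-bc=M$ and $abcd\ne0$ is finite.
\end{lemma}

\begin{proof}
By the divisor bound, $O_M(|t|^{1/2})$ of these matrices have $bc=t$. Each contributes $|t(t+M)|^{-n/2}=O_M(|t|^{-2})$.
\end{proof}

\begin{prop}\label{kernel}
We have $K_m\in S_k(N)$ and $K_m=T_mK_1$. For all $f\in S_k(N)$,
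$$
\langle f,K_1\rangle=\beta P(f),\qquad
\beta=\int_0^\pi\sin^{k-2}\theta\,d\theta=\frac{\pi\,(k-2)!}{2^{k-2}\,(n-1)!^2}.
$$
\end{prop}

\begin{proof}
The sum of $|(ai+b)(ci+d)|^{-n}$ over all matrices of determinant $m$ is finite. Indeed, the terms with $abcd\ne0$ are at most $|abcd|^{-n/2}$, and Lemma \ref{conv} applies. If $bc=0$, there are finitely many choices for $(a,d)$, and the term is at most $(1+b^2+c^2)^{-n/2}$, where one of $b,c$ is zero. The case $ad=0$ is the same.

In any region $|x|\le Y$, $y\ge1/Y$ we have $|az+b|\gg_Y|ai+b|$ for real $a,b$. So for each $\sigma\in{\rm SL}_2(\Z)$, the series $K_m|\sigma=\sum_{\gamma\in\Delta_m\sigma}z^{-n}|\gamma$ converges there absolutely and uniformly, and each of its terms tends to $0$ as $y\to\infty$. Hence $K_m\in S_k(N)$. Grouping the terms by cosets of $\Delta_1$ gives $K_m=T_mK_1$.

Unfolding, and writing $z=\rho e^{i\theta}$, we get
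$$
\langle f,K_1\rangle=\int_\HH f(z)\,\bar z^{-n}y^{k-2}dx\,dy
=\int_0^\pi\Big(\int_0^\infty f(z)z^n\,\frac{d\rho}\rho\Big)\sin^{k-2}\theta\,d\theta .
$$
To justify this, note that $y^{n+1/2}|f|$ and $y^{n+1/2}\big|(f|\iota)\big|$ are bounded on $\HH$. Hence $y^n|f(z)|\ll\min(\rho,\rho^{-1})^{1/2}(\sin\theta)^{-1/2}$. The integrand has absolute value $y^n|f(z)|\sin^{n-2}\theta$, and so is integrable for $d\theta\,d\rho/\rho$. Finally, $f$ decays exponentially at $0$ and $\infty$ in closed sectors of $\HH$. By Cauchy's theorem the inner integral equals $P(f)$ for every $\theta$.
\end{proof}

\subsection{The main integral}

We shall compute $P_\chi(K_m)$ in two ways. A matrix $\delta=\mat abcd$ lies in $\Delta_m\sigma_u$ exactly when
\begin{equation}\label{cond}
ad-bc=mq,\qquad N\mid c,\qquad (b,d)\equiv(ua,uc)\pmod q .
\end{equation}
So by definition
\begin{equation}\label{main}
P_\chi(K_m)=\int_0^{\infty}\sum_{(u,\delta)}\chi(u)\,h_\delta(iy)\,\frac{dy}y,
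\qquad h_\delta(z)=\Big(\frac{mqz}{(az+b)(cz+d)}\Big)^n,
\end{equation}
where the sum is over $u\in\mathcal U$ and $\delta$ satisfying \eqref{cond}. Call a term \emph{singular} if $bc=0$, and \emph{regular} otherwise. The integral of the singular part is understood as an improper integral at $0$ and $\infty$.

\subsection{The singular terms}

\begin{prop}\label{sing}
The singular terms contribute $2g(\chi)\,r(m)L(1,\chi)$ to \eqref{main}.
\end{prop}

\begin{proof}
By \eqref{cond}, $c=0$ forces $q\mid d$, and $b=0$ forces $q\mid a$. So the singular terms form two families:
\begin{align*}
\delta&=\begin{pmatrix}v&j\\0&mq/v\end{pmatrix},
& j&\equiv uv\ ({\rm mod}\ q),
& h_\delta(z)&=\Big(1+\frac j{vz}\Big)^{-n};\\
\delta&=\begin{pmatrix}mq/v&0\\-Nj&v\end{pmatrix},
& v&\equiv-uNj\ ({\rm mod}\ q),
& h_\delta(z)&=\Big(1-\frac{jNz}v\Big)^{-n}.
\end{align*}
In both, $v$ runs over the positive divisors of $m$, and $j$ over the integers prime to $q$. The congruence then determines $u$. The families are disjoint since $j\neq0$. As $\chi(-N)=1$, we have $\chi(u)=\chi(v)\chi(j)$ in both. Hence the singular terms add up to
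$$
\sum_{v\mid m}\chi(v)\Big(E(vz)+E\big(\tfrac{-v}{Nz}\big)\Big),
\qquad E(z)=\sum_{j\in\Z}\chi(j)\Big(1+\frac jz\Big)^{-n}.
$$
The measure $dy/y$ is invariant under dilation and inversion, so it remains to show that $\int_0^\infty E(iy)\,dy/y=g(\chi)L(1,\chi)$.

Apply Lipschitz's formula
$$
\sum_{b\in\Z}(\tau+b)^{-n}=\frac{(-2\pi i)^n}{(n-1)!}\sum_{l\ge1}l^{n-1}e^{2\pi il\tau}\qquad(\tau\in\HH)
$$
at $\tau=(iy+u)/q$, multiply by $\chi(u)(iy/q)^n$, and sum over $u$. This gives
$$
E(iy)=\frac{g(\chi)}{(n-1)!}\sum_{l\ge1}\frac{\chi(l)}l\Big(\frac{2\pi ly}q\Big)^ne^{-2\pi ly/q},
$$
and so, for $\epsilon>0$,
$$
\int_\epsilon^\infty E(iy)\,\frac{dy}y=g(\chi)\sum_{l\ge1}\frac{\chi(l)}l
\int_{2\pi l\epsilon/q}^\infty\frac{t^{n-1}e^{-t}}{(n-1)!}\,dt .
$$
The last integral lies in $[0,1]$, decreases with $l$, and tends to $1$ as $\epsilon\to0$. By Abel's test the series converges uniformly in $\epsilon$, and its limit is $L(1,\chi)$.
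\end{proof}

\section{\bf Cancellation of the regular terms}

\begin{prop}\label{reg}
If $mq<N$, the regular terms contribute $0$ to \eqref{main}.
\end{prop}

\begin{proof}
In a regular term $|bc|\ge N>mq$. So $ad=bc+mq$ has the sign of $bc$, and $abcd>0$. We may therefore substitute $y=t\sqrt{bd/(ac)}$, which gives
$$
\frac{h_\delta(iy)}{(mq)^n}=\big(ad+bc+i(acy-bd/y)\big)^{-n}
=\big(ad+bc\pm i\sqrt{abcd}\,(t-t^{-1})\big)^{-n},
$$
where $\pm$ is the sign of $ac$. Since $(ad+bc)^2\ge4abcd$, the right side is at most $(abcd)^{-n/2}(t+t^{-1})^{-n}$ in absolute value. By Lemma \ref{conv} we may integrate term by term, and the resulting series converges absolutely.

Replacing $t$ by $t^{-1}$ reverses the sign $\pm$. Hence $\int_0^\infty h_\delta(iy)\,dy/y$ depends only on $ad$ and $bc$. The involution
$$
\Big(u,\begin{pmatrix}a&b\\c&d\end{pmatrix}\Big)\longmapsto
\Big(-u,\begin{pmatrix}a&-b\\-c&d\end{pmatrix}\Big)
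$$
preserves \eqref{cond}, $ad$ and $bc$, and changes the sign of $\chi(u)$. So the series equals its own negative.
\end{proof}

\section{\bf The spectral side}

\begin{prop}\label{spec}
For $m$ prime to $qN$,
$$
P_\chi(K_m)=\frac{g(\chi)\sqrt m}{c_k}\sum_{\varphi\in\Fnew}w(\varphi)\,a_m(\varphi).
$$
\end{prop}

We first dispose of the oldforms.

\begin{lemma}\label{old}
One of the functionals $P$, $P_\chi$ vanishes on the whole space of oldforms in $S_k(N)$.
\end{lemma}

\begin{proof}
As $N$ is prime, this space is spanned by the forms $F(z)$ and $F(Nz)$, with $F$ a cusp form of level one. Passing from $F(z)$ to $F(Nz)$ multiplies each of the two Dirichlet series by $\pm N^{-s-(k-1)/2}$. By \eqref{mellin} it is enough to consider $F$.

The substitution $z\mapsto-1/z$ shows that $P(f|\iota)=(-1)^nP(f)$. Thus $P(F)=0$ if $n$ is odd. If $uu'\equiv-1\pmod q$, then $\sigma_u\iota\,\sigma_{u'}^{-1}\in{\rm SL}_2(\Z)$, so that $P(F|\sigma_{u'})=(-1)^nP(F|\sigma_u)$. Since $\chi(u')=-\chi(u)$, we get $P_\chi(F)=0$ if $n$ is even.
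\end{proof}

\begin{proof}[Proof of Proposition \ref{spec}]
Let $K^{\rm old}$ be the orthogonal projection of $K_1$ to the oldforms. The set $\Fnew$ is an orthogonal basis of their orthogonal complement, so Proposition \ref{kernel} gives
$$
K_1=K^{\rm old}+\beta\sum_{\varphi\in\Fnew}\frac{\overline{P(\varphi)}}{\langle\varphi,\varphi\rangle}\,\varphi .
$$
Apply $T_m$ and then $P_\chi$. If $P$ vanishes on the oldforms, then $K^{\rm old}=0$. Otherwise $P_\chi$ vanishes on them, by Lemma \ref{old}. In either case $P_\chi(T_mK^{\rm old})=0$. Newforms have real coefficients, so $L(\frac12,\varphi)$ is real, and \eqref{mellin} yields
$$
P_\chi(K_m)=\beta|\kappa|^2g(\chi)\sqrt m\sum_{\varphi\in\Fnew}w(\varphi)\,a_m(\varphi).
$$
Finally, $\beta|\kappa|^2=\pi\,(k-2)!\,2^{2-k}(2\pi)^{-k}=1/c_k$.
\end{proof}

\section{\bf Proof of the average formula}

Let $m$ be prime to $q$, with $mq<N$. Then $m$ is also prime to $N$. By Propositions \ref{sing} and \ref{reg},
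$$
P_\chi(K_m)=2g(\chi)\,r(m)L(1,\chi).
$$
Comparing with Proposition \ref{spec} and cancelling $g(\chi)$, we obtain \eqref{avg}. The case $m=1$ is Theorem A for $J=[-2,2]$.

\section{\bf The measure}

\subsection{Polynomials}

Define polynomials $X_j$ of degree $j$ by
$$
G_s(x):=\frac1{1-sx+s^2}=\sum_{j\ge0}X_j(x)s^j\qquad(|s|<1,\ x\in[-2,2]).
$$
Then $X_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. So $|X_j|\le j+1$ on $[-2,2]$, and the $X_j$ are orthonormal for the Sato--Tate measure $\frac1{2\pi}\sqrt{4-x^2}\,dx$. The Hecke relations say that $a_{p^j}(\varphi)=X_j(a_p(\varphi))$.

\begin{proof}[Proof of Theorem A(a)]
We have
$$
(1-st)\,G_sG_t=\frac{sG_s-tG_t}{s-t}=\sum_{j\ge0}(s^j+s^{j-1}t+\dots+t^j)X_j ,
$$
and by continuity the outer expressions agree for $s=t$ too. Take $s=p^{-1/2}$ and $t=\chi(p)p^{-1/2}$. The left side becomes the density of $\mu_p$ with respect to the Sato--Tate measure, and the coefficient of $X_j$ becomes $r(p^j)p^{-j/2}$. By orthonormality,
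$$
\int X_j\,d\mu_p=r(p^j)\,p^{-j/2}.
$$
So \eqref{avg} with $m=p^j$ is the assertion for $\Phi=X_j$. The general case follows by linearity.
\end{proof}

\subsection{Intervals}

We quote two results.
\begin{enumerate}
\item[(i)] (Guo, \cite{Gu}.) If $\pi$ is a cuspidal automorphic representation of ${\rm GL}(2)$ over $\mathbb Q$ with trivial central character, then $L(\frac12,\pi)\ge0$. This applies to $\varphi$ and to $\varphi\otimes\chi$, a newform of level $Nq^2$. Hence $w(\varphi)\ge0$.
\item[(ii)] (Selberg; see \cite[Chapter 1]{Mo}.) For every arc $I$ of $\R/2\pi\Z$ and every integer $R\ge0$, there is a real trigonometric polynomial $B\ge\mathbf 1_I$ of degree at most $R$ with $\int_{-\pi}^{\pi}(B-\mathbf 1_I)\,d\theta\le2\pi/(R+1)$. (For $R=0$ take $B=1$.)
\end{enumerate}

\begin{proof}[Proof of Theorem A(b)]
Recall that $L(1,\chi)>0$. Let $\nu$ be the measure on $[-2,2]$ obtained by placing the mass $w(\varphi)/(2c_kL(1,\chi))$ at $a_p(\varphi)$, for each $\varphi\in\Fnew$. Let $R\ge0$ be the largest integer with $qp^R<N$. By (i) and part (a), $\nu$ is a probability measure which agrees with $\mu_p$ on polynomials of degree at most $R$.

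Apply (ii) to $I=\{\theta\in[0,\pi]:2\cos\theta\in J\}$. Then $B(\theta)+B(-\theta)=\Phi(2\cos\theta)$ for a polynomial $\Phi$ of degree at most $R$, and $\Phi\ge\mathbf 1_J$ on $[-2,2]$. The density of $\mu_p$ in the variable $\theta\in[0,\pi]$ is bounded by an absolute constant, since $G_{\pm p^{-1/2}}\le(1-2^{-1/2})^{-2}$. Therefore
$$
\nu(J)\le\int\Phi\,d\nu=\int\Phi\,d\mu_p\le\mu_p(J)+O\Big(\frac1{R+1}\Big).
$$
The complement of $J$ consists of at most two intervals, and the same bound for them gives $\nu(J)\ge\mu_p(J)-O(1/(R+1))$. As $R+1\ge\log(N/q)/\log p$, the proof is complete.
\end{proof}

Corollary B follows, because $\mu_p(J)>0$ when $J$ has positive length.

\subsection{The size of the error}

\begin{proof}[Proof of Proposition C]
By the valence formula, $\dim S_k(N)\le k(N+1)/12$. So the sum in the proposition takes at most $kN$ values as $t$ varies. For $\eta>0$, let $A_N$ be the set of $t$ at which the difference is at most $\eta/N$ in absolute value. The map $t\mapsto\mu_p([-2,t])$ carries $\mu_p$ to Lebesgue measure on $[0,1]$, and it sends $A_N$ into a union of at most $kN$ intervals of length $2\eta/(|C|N)$. Hence $\mu_p(A_N)\le2k\eta/|C|$.

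If the difference is $o(1/N)$ at $t$, then $t\in A_N$ for all large $N$. By Fatou's lemma, the set of such $t$ has $\mu_p$-measure at most $2k\eta/|C|$. Since $\eta$ is arbitrary and $\mu_p$ has positive density on $(-2,2)$, this set has Lebesgue measure zero.
\end{proof}

\begin{thebibliography}{FY2}

\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[Du]{Du} W.~Duke, \emph{The critical order of vanishing of automorphic $L$-functions with large level}, Invent. Math. \textbf{119} (1995), 165--174.

\bibitem[FW]{FW} B.~Feigon and D.~Whitehouse, \emph{Averages of central $L$-values of Hilbert modular forms with an application to subconvexity}, Duke Math. J. \textbf{149} (2009), 347--410; arXiv:0810.4726.

\bibitem[FY1]{FY1} S.~Fukuhara and Y.~Yang, \emph{Period polynomials and explicit formulas for Hecke operators on $\Gamma_0(2)$}, arXiv:math/0608372.

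\bibitem[FY2]{FY2} S.~Fukuhara and Y.~Yang, \emph{Twisted Hecke $L$-values and period polynomials}, J. Number Theory \textbf{130} (2010), 976--999; arXiv:0903.4785.

\bibitem[Gu]{Gu} J.~Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for ${\rm GL}(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.

\bibitem[KR]{KR} A.~Knightly and C.~Reno, \emph{Weighted distribution of low-lying zeros of ${\rm GL}(2)$ $L$-functions}, Canad. J. Math. \textbf{71} (2019), 153--182; arXiv:1806.05869.

\bibitem[KZ]{KZ} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular Forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem[MR]{MR} P.~Michel and D.~Ramakrishnan, \emph{Consequences of the Gross/Zagier formulae: Stability of average $L$-values, subconvexity, and non-vanishing mod $p$}, in: Number Theory, Analysis and Geometry, Springer, 2012, 437--459; arXiv:0709.4668.

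\bibitem[Mi]{Mi} T.~Miyake, \emph{Modular Forms}, Springer, 1989.

\bibitem[Mo]{Mo} H.~L.~Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS Regional Conference Series \textbf{84}, Amer. Math. Soc., 1994.

\bibitem[MS]{MS} M.~R.~Murty and K.~Sinha, \emph{Effective equidistribution of eigenvalues of Hecke operators}, J. Number Theory \textbf{129} (2009), 681--714.

\bibitem[Ne]{Ne} P.~Nelson, \emph{Stable averages of central values of Rankin--Selberg $L$-functions: some new variants}, J. Number Theory \textbf{133} (2013), 2588--2615; arXiv:1202.6313.

\bibitem[RR]{RR} D.~Ramakrishnan and J.~Rogawski, \emph{Average values of modular $L$-series via the relative trace formula}, Pure Appl. Math. Q. \textbf{1} (2005), 701--735; arXiv:math/0510113.

\bibitem[ST]{ST} S.~Sugiyama and M.~Tsuzuki, \emph{Relative trace formulas and subconvexity estimates of $L$-functions for Hilbert modular forms}, arXiv:1305.2261.

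\end{thebibliography}

\end{document}
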